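\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defiA}{Definition A}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\CM}{\mathcal M}
\newcommand{\CU}{\mathcal U}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\CF}{\mathcal F}
\newcommand{\CD}{\mathcal D}
\newcommand{\Fu}{\mathfrak u}
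\newcommand{\Fv}{\mathfrak v}
\newcommand{\bph}{\boldsymbol{\varphi}}
\newcommand{\bps}{\boldsymbol{\psi}}
\newcommand{\bPh}{\boldsymbol{\Phi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\subue}{\precapprox_{\mathrm u}}

\title[Elliott intertwining via Baire category]{A Baire category proof of Elliott intertwining for \cstar-dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's intertwining theorem: two cocycle morphisms between separable twisted $G$-\cstar-algebras that are mutually inverse up to approximate unitary equivalence can be perturbed to mutually inverse cocycle conjugacies.
Here $G$ is any second-countable, locally compact group, and the maps may be degenerate.
We let a cocycle morphism act as a contraction on $C_0(G,A)$.
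By Baire's theorem, a generic point in the closure of its unitary orbit is bijective, and every such point comes from a cocycle conjugacy.
The same passage to Banach spaces reduces the version for inductive limits to the classical argument.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An isomorphism theorem for \cstar-algebras is usually proved in three steps.
An existence theorem supplies $*$-homomorphisms in both directions, a uniqueness theorem shows that their compositions are approximately inner, and Elliott's intertwining argument \cite[Corollary 2.3.4]{Rordam} corrects them to mutually inverse isomorphisms.
Szab\'o \cite{Szabo} made this scheme available for classifying group actions up to cocycle conjugacy by letting each morphism carry a cocycle.
His framework underlies, for instance, the dynamical Kirchberg--Phillips theorem \cite{GabeSzabo}.
The purpose of this note is to simplify the proof of its central result.

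\begin{defiA}
Let $\alpha: G\curvearrowright A$ and $\beta: G\curvearrowright B$ be actions on \cstar-algebras.
A \emph{cocycle morphism} $\bph=(\phi,u)$ consists of a $\beta$-cocycle $u$ and an extendible $*$-homomorphism $\phi: A\to B$ that intertwines $\alpha$ with $\ad(u)\circ\beta$.
We write $\bph'\subue\bph$ if $\bph'$ is a limit of pairs $(\ad(w)\circ\phi,\,wu_\bullet\beta_\bullet(w)^*)$ with $w\in\CU(\CM(B))$.
\end{defiA}

The topology and the extension to twisted actions are recalled in Section \ref{sec:1}.
The following statement contains both \cite[Theorem C]{Szabo} and its general form \cite[Corollary 3.7]{Szabo}.

\begin{theoremB}
Let $G$ be a second-countable, locally compact group, and let $\bph: A\to B$ and $\bps: B\to A$ be cocycle morphisms between separable twisted $G$-\cstar-algebras.
Suppose that
\[
\id_A\subue\bps\circ\bph\quad\text{and}\quad\id_B\subue\bph\circ\bps,
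\]
where either relation may be replaced by its reverse.
Then there is a cocycle conjugacy $\bPh: A\to B$ with $\bPh\subue\bph$ and $\bPh^{-1}\subue\bps$.
If $\bph$ and $\bps$ are non-degenerate, then also $\bph\subue\bPh$ and $\bps\subue\bPh^{-1}$.
\end{theoremB}

The obstacle is that conjugation by unitaries distorts the strict topology on cocycles, so that $\subue$ is not even symmetric.
Elliott's abstract intertwining theorem \cite{Elliott} requires complete metric spaces of morphisms on which inner automorphisms act isometrically, and it therefore yields Theorem B directly only for unital algebras.
Szab\'o's proof passes through inductive limits.
It sets up an approximate intertwining subject to nine conditions and follows the cocycles through the diagram \cite[Definition 3.3, Proposition 3.4, Theorem 3.6]{Szabo}.

The simplest earlier proof known to us is that of Gir\'on Pacheco and Neagu \cite[Theorem D]{GN}.
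It concerns actions of tensor categories, and among groups it covers the countable discrete ones.
Building on \cite{CHJ}, they describe a morphism by a family of linear maps.
This gives a larger category with a coarser topology, in which approximate unitary equivalence is symmetric.
They establish completeness of its morphism spaces and joint continuity of composition, and then invoke Elliott's theorem, whose proof recursively constructs two interlocking Cauchy sequences.

We borrow the idea of using linear maps from these papers, and attach to $(\phi,u)$ the single contraction
\[
C_0(G,A)\to C_0(G,B),\qquad x\mapsto\phi(x)u.
\]
Two things then become unnecessary.
First, we need no category that is closed under limits.
The only limits to be identified are the bijective ones, and for these the cocycles converge by a one-line identity (Lemma \ref{lem:limit}).
Second, we need no recursive construction.
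A bijective limit exists by Baire's theorem, after one application of the triangle inequality (Lemma \ref{lem:baire}).
The proof of Theorem B contains no inductive limits and no summable sequences of errors, and it quotes no intertwining theorem.

The inequality just mentioned is the one behind Elliott's argument, and the open sets in Lemma \ref{lem:baire} are modelled on the one-sided criterion \cite[Proposition 2.3.5]{Rordam}.
The use of Baire's theorem to produce isomorphisms goes back at least to Burton and Rothstein in ergodic theory; see \cite{BKS}.
Recent arguments for generic surjectivity appear in \cite{AW} and, for operator algebras, in \cite{Shlyakhtenko}.
For discrete groups, a relative of Lemma \ref{lem:limit} is proved in \cite[Section 1.2]{GPS}.

The first section introduces the contractions, and the second proves Theorem B.
The third section, which is not needed for Theorem B, gives a short proof of the intertwining theorem for inductive limits \cite[Theorem 3.6]{Szabo}.
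One supplementary clause of that theorem is false as stated when the connecting maps are degenerate.
We give a counterexample and prove a corrected clause.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cocycle morphisms as contractions}\label{sec:1}

\subsection{Preliminaries}

The definitions in this subsection are those of \cite{Szabo}.
The group $G$ is second-countable and locally compact, and all \cstar-algebras other than multiplier algebras are separable.
We write $x=_\eps y$ for $\|x-y\|\leq\eps$.
Contractions are linear, and sets of contractions carry the topology of pointwise norm convergence.

A \emph{twisted $G$-\cstar-algebra} $(A,\alpha,\Fu)$ is given by a point-norm continuous map $\alpha: G\to\Aut(A)$ and a strictly continuous map $\Fu: G\times G\to\CU(\CM(A))$ such that $\alpha_1=\id$, $\Fu_{g,1}=\Fu_{1,g}=1$ and
\[
\alpha_g\circ\alpha_h=\ad(\Fu_{g,h})\circ\alpha_{gh},\qquad
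\alpha_g(\Fu_{h,k})\Fu_{g,hk}=\Fu_{g,h}\Fu_{gh,k}.
\]
We abbreviate $(A,\alpha,\Fu)$ and $(B,\beta,\Fv)$ to $A$ and $B$.

A $*$-homomorphism $\phi: A\to B$ is \emph{extendible} if the image of an approximate unit converges strictly to a projection $p\in\CM(B)$, and \emph{non-degenerate} if $p=1$.
It then extends canonically to $\bar\phi:\CM(A)\to p\CM(B)p$.
For $w\in\CU(\CM(A))$ put $\phi^+(w)=\bar\phi(w)+1-p$.
This is a group homomorphism satisfying $\phi(a)\phi^+(w)=\phi(aw)$ and $(\psi\circ\phi)^+=\psi^+\circ\phi^+$.

\begin{defi}
A \emph{cocycle morphism} $\bph=(\phi,u): A\to B$ consists of an extendible $*$-homomorphism $\phi$ and a strictly continuous map $u: G\to\CU(\CM(B))$ such that, for all $g,h\in G$,
\begin{equation}\label{eq:cocycle}
\phi\circ\alpha_g=\ad(u_g)\circ\beta_g\circ\phi,\qquad
\phi^+(\Fu_{g,h})=u_g\beta_g(u_h)\Fv_{g,h}u_{gh}^*.
\end{equation}
In particular $u_1=1$.
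Composition is defined by $(\psi,v)\circ(\phi,u)=(\psi\circ\phi,\psi^+(u)v)$.
If $\phi$ is bijective, then $\bph$ has the inverse $(\phi^{-1},\phi^{-1}(u)^*)$ and is called a \emph{cocycle conjugacy}.
\end{defi}

Each $w\in\CU(\CM(A))$ defines a cocycle conjugacy $\ad(w)=(\ad(w),w\alpha_\bullet(w)^*)$ of $A$, and these form a group.
The first identity in \eqref{eq:cocycle} gives $\phi^+(\alpha_g(w))u_g=u_g\beta_g(\phi^+(w))$, whence
\begin{equation}\label{eq:normal}
\bph\circ\ad(w)=\ad(\phi^+(w))\circ\bph.
\end{equation}

\begin{defi}
A net $(\phi_\lambda,u^\lambda)$ of cocycle morphisms $A\to B$ \emph{converges} to $(\phi,u)$ if $\phi_\lambda\to\phi$ pointwise and, for every $b\in B$, we have $bu^\lambda_g\to bu_g$ uniformly on compact subsets of $G$.
We write $\bph'\subue\bph$ if $\ad(w_\lambda)\circ\bph\to\bph'$ for some net $w_\lambda\in\CU(\CM(B))$.
\end{defi}

\subsection{A functor to Banach spaces}

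Let $L(A)$ be the separable Banach space $C_0(G,A)$.
For a cocycle morphism $\bph=(\phi,u): A\to B$, define
\[
L(\bph): L(A)\to L(B),\qquad L(\bph)x=\phi(x)u,
\]
where $\phi$ and the product are applied pointwise on $G$.
This is a contraction, and $L$ is a functor because $\psi(\phi(x)u)v=\psi(\phi(x))\psi^+(u)v$.
Consequently
\[
\Gamma_B=\{L(\ad(w))\mid w\in\CU(\CM(B))\}
\]
is a group of isometries of $L(B)$.

\begin{defi}
For contractions $R,R'$ from a Banach space to $L(B)$, write $R\sim R'$ if $R'\in\overline{\Gamma_BR}$.
Since $\Gamma_B$ is a group of isometries, this is an equivalence relation with closed classes.
For cocycle morphisms, $\bph\sim\bph'$ means $L(\bph)\sim L(\bph')$.
\end{defi}

For discrete groups, the next observation is due to \cite{GN}.

\begin{lemma}\label{lem:compare}
If $\bph'\subue\bph$, then $\bph'\sim\bph$.
The converse holds if $\bph'$ is non-degenerate.
\end{lemma}
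\begin{proof}
Write $\bph'=(\phi',u')$ and let $\bph_\lambda=(\phi_\lambda,u^\lambda)$ be a net of cocycle morphisms.
If $L(\bph_\lambda)\to L(\bph')$, then evaluation at $1\in G$ gives $\phi_\lambda\to\phi'$.
Now assume $\phi_\lambda\to\phi'$.
Then $\phi_\lambda(x)\to\phi'(x)$ for all $x\in L(A)$, so $L(\bph_\lambda)\to L(\bph')$ holds exactly when
\[
\|y(u^\lambda-u')\|\to0\quad\text{for all } y\in\phi'(L(A)).
\]
On the other hand, $\bph_\lambda\to\bph'$ holds exactly when this is true for all $y\in L(B)$, as one sees by testing on $y=f\otimes b$ with $f\in C_c(G)$.
If $\phi'$ is non-degenerate, the two conditions agree, because $L(B)\cdot\phi'(L(A))$ spans a dense subspace of $L(B)$.
Apply this to $\bph_\lambda=\ad(w_\lambda)\circ\bph$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\bph_k=(\phi_k,u^k): A\to B$ be a sequence of cocycle morphisms such that $L(\bph_k)$ converges to a bijection $S: L(A)\to L(B)$.
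Then $S=L(\bPh)$ for a cocycle conjugacy $\bPh$.
\end{lemma}
\begin{proof}
Evaluation at $1\in G$ shows that $\phi_k$ converges pointwise to a $*$-homomorphism $\Phi$ with $\Phi(x(1))=(Sx)(1)$.
Since $u^k$ is unitary-valued, we obtain for all $x\in L(A)$ that
\begin{equation}\label{eq:key}
\|\Phi(x)u^k-Sx\|=\|\Phi(x)-(Sx)u^{k*}\|\longrightarrow0.
\end{equation}
The map $\Phi$ is surjective because $S$ is, and injective because $\|\Phi(x)\|=\|Sx\|$.
Thus both $\Phi(x)$ and $Sx$ run through all of $L(B)$, and \eqref{eq:key} says that $yu^k$ and $yu^{k*}$ converge for every $y\in L(B)$.
In other words, $u^k_g$ is strictly Cauchy, uniformly for $g$ in compact sets.
As $\CU(\CM(B))$ is strictly complete, $u^k$ converges to a strictly continuous map $U: G\to\CU(\CM(B))$, and $Sx=\Phi(x)U$.

By \eqref{eq:cocycle}, every $a\in A$ satisfies
\begin{equation}\label{eq:tested}
\begin{aligned}
\phi_k(\alpha_g(a))&=u^k_g\,\beta_g(\phi_k(a))\,u^{k*}_g,\\
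\phi_k(a\Fu_{g,h})&=\phi_k(a)\,u^k_g\beta_g(u^k_h)\Fv_{g,h}u^{k*}_{gh}.
\end{aligned}
\end{equation}
Multiplication is strictly continuous on bounded sets, so both identities pass to the limit.
Since $\Phi(A)=B$, they show that $\bPh=(\Phi,U)$ satisfies \eqref{eq:cocycle}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two-sided Elliott intertwining}

\begin{lemma}\label{lem:baire}
Let $E$ and $F$ be separable Banach spaces.
Let $\CS$ and $\CT$ be non-empty sets of contractions $E\to F$ and $F\to E$, respectively, such that
\[
\id_E\in\overline{\CT S}\ \text{ for all }S\in\CS,\qquad
\id_F\in\overline{\CS T}\ \text{ for all }T\in\CT.
\]
Then the surjective isometries form a dense $G_\delta$ subset of $\overline{\CS}$, and their inverses lie in $\overline{\CT}$.
\end{lemma}
\begin{proof}
The space $\overline{\CS}$ is completely metrizable, by $\sum_n2^{-n}\|Sx_n-S'x_n\|$ for a dense sequence $x_n$ in the unit ball of $E$.
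By the first assumption, it consists of isometries.
For $y\in F$ and $\eps>0$, consider the open set
\[
O(y,\eps)=\{S\in\overline{\CS}\mid\dist(y,SE)<\eps\}.
\]
To see that it is dense, let $S\in\CS$, a finite set $\CF\subset E$ and $0<\delta<\eps$ be given.
Choose $T\in\CT$ with $TSx=_\delta x$ for $x\in\CF$.
Then choose $S'\in\CS$ with $S'Tz=_\delta z$ for $z\in S\CF\cup\{y\}$.
We get $S'\in O(y,\eps)$ and
\[
S'x=_\delta S'TSx=_\delta Sx,\qquad x\in\CF.
\]
This proves density.
An isometry has closed range, so the surjective elements of $\overline{\CS}$ are those in $\bigcap_{m,n}O(y_m,1/n)$, where $y_m$ is a dense sequence in $F$.
Baire's theorem gives the first claim.

Let $R\in\overline{\CS}$ be surjective, $\CF\subset E$ finite and $\delta>0$.
Choose $S\in\CS$ with $Sx=_\delta Rx$, and then $T\in\CT$ with $TSx=_\delta x$, for all $x\in\CF$.
Then $T$ is within $2\delta$ of $R^{-1}$ on $R\CF$, which is an arbitrary finite subset of $F$.
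Hence $R^{-1}\in\overline{\CT}$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Corollary 3.7]{Szabo}}]\label{thm:main}
Let $\bph: A\to B$ and $\bps: B\to A$ be cocycle morphisms between separable twisted $G$-\cstar-algebras such that $\bps\circ\bph\sim\id_A$ and $\bph\circ\bps\sim\id_B$.
Then there is a cocycle conjugacy $\bPh: A\to B$ with $\bPh\sim\bph$ and $\bPh^{-1}\sim\bps$.
\end{theorem}
\begin{proof}
Put $\CS=\Gamma_BL(\bph)$ and $\CT=\Gamma_AL(\bps)$.
For $S\in\CS$, equation \eqref{eq:normal} gives $\CT S=\Gamma_AL(\bps\circ\bph)$, and the closure of this set contains the identity by assumption.
The same holds with $\CS$ and $\CT$ exchanged.
Lemma \ref{lem:baire} provides a bijection $S\in\overline{\CS}$ with $S^{-1}\in\overline{\CT}$.
By Lemma \ref{lem:limit}, $S=L(\bPh)$ for a cocycle conjugacy $\bPh$, and then $S^{-1}=L(\bPh^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:compare} and the symmetry of $\sim$, the hypotheses of Theorem \ref{thm:main} hold.
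Cocycle conjugacies are non-degenerate, so the converse in Lemma \ref{lem:compare} turns its conclusions into $\bPh\subue\bph$ and $\bPh^{-1}\subue\bps$.
It also gives the reverse relations when $\bph$ and $\bps$ are non-degenerate.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Inductive limits}

We first recall what the limits are.
A cocycle morphism $(\phi,u): A\to B$ factors as $(\id_B,u)\circ(\phi,1)$, where the intermediate copy of $B$ carries the twisted action
\[
\big(\ad(u_g)\circ\beta_g,\ u_g\beta_g(u_h)\Fv_{g,h}u_{gh}^*\big).
\]
The factor $(\id_B,u)$ is a cocycle conjugacy, which in an inductive system can be absorbed into the next arrow.
By induction, every system $\bph_n: A_n\to A_{n+1}$ is isomorphic to one of the form $\bph_n=(\phi_n,1)$.
The limit of such a system is the ordinary \cstar-algebraic limit $A$, with the twisted action that makes the canonical maps $(\phi_{n,\infty},1)$ cocycle morphisms.
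This is the limit defined in \cite[Proposition 2.2]{Szabo}.
We write $\bph_{n,k}$ for the composite morphisms, $n\leq k\leq\infty$.

The relation $\sim$ is preserved by composition on the right with any contraction.
By \eqref{eq:normal}, it is also preserved by composition on the left with any $L(\bps)$.
We use these facts freely below.

\begin{theorem}[cf.\ {\cite[Theorem 3.6]{Szabo}}]\label{thm:limits}
Let $(A_n,\bph_n)$ and $(B_n,\bps_n)$ be inductive systems of separable twisted $G$-\cstar-algebras with limits $A$ and $B$.
Let $\bka_n: B_n\to A_n$ and $\bth_n: A_n\to B_{n+1}$ be cocycle morphisms such that
\[
\bth_n\circ\bka_n\sim\bps_n\quad\text{and}\quad\bka_{n+1}\circ\bth_n\sim\bph_n
\]
for all $n$.
(This holds if the two sides are related by $\subue$ in either direction.)
Then there is a cocycle conjugacy $\bTh: A\to B$ such that, for all $n$,
\begin{equation}\label{eq:supplement}
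\bTh\circ\bph_{n,\infty}\sim\bps_{n+1,\infty}\circ\bth_n,\qquad
\bTh^{-1}\circ\bps_{n,\infty}\sim\bph_{n,\infty}\circ\bka_n.
\end{equation}
If the connecting maps are non-degenerate, then \eqref{eq:supplement} holds with $\subue$ in place of $\sim$.
\end{theorem}

Here no map between the limits is given to start from, so we use the classical construction \cite[Proposition 2.3.2]{Rordam} in place of Lemma \ref{lem:baire}.
After applying $L$ it involves only contractions, and no cocycle has to be estimated.

\begin{proof}
We may assume that all connecting morphisms have trivial cocycle.
Then $L(A)$ and $L(B)$ are the inductive limits of the \cstar-algebras $L(A_n)$ and $L(B_n)$.

\emph{Step 1: a bijection $L(A)\to L(B)$.}
Put $C_{2n-1}=B_n$, $C_{2n}=A_n$ and $E_j=L(C_j)$.
Let $c_j: E_j\to E_{j+2}$ be induced by the connecting morphisms, with composites $c_{i,j}$ (for $j-i$ even) and $c_{i,\infty}$.
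Put $e_{2n-1}=L(\bka_n)$ and $e_{2n}=L(\bth_n)$, so that $e_{j+1}e_j\sim c_j$.
Fix finite sets $\CD_j\subset E_j$ such that $\bigcup_jc_{i,j}^{-1}(\CD_j)$ is dense in $E_i$ for each $i$.

Starting from $d_1=e_1$ and $\CF_1=\CD_1$, choose $d_{j+1}\in\Gamma_{C_{j+2}}e_{j+1}$ with
\[
d_{j+1}d_jx=_{2^{-j}}c_jx,\qquad x\in\CF_j,
\]
and set $\CF_{j+1}=\CD_{j+1}\cup d_j\CF_j\cup c_{j-1}\CF_{j-1}$, omitting the last term for $j=1$.
The choice is possible because $e_{j+1}d_j\sim c_j$.
For $x\in\CF_j$ we have
\[
d_{j+2}c_jx=_{2^{-j}}d_{j+2}d_{j+1}d_jx=_{2^{-j}}c_{j+1}d_jx.
\]
Hence $\lim_jc_{j+1,\infty}d_jc_{i,j}x$ exists for $x$ in a dense subset of $E_i$, and so for all $x\in E_i$.
Its norm is at most $\lim_j\|c_{i,j}x\|=\|c_{i,\infty}x\|$.
We thus obtain contractions $S: L(A)\to L(B)$ and $T: L(B)\to L(A)$ with
\begin{equation}\label{eq:ST}
\lim_jc_{j+1,\infty}d_jc_{i,j}=
\begin{cases}Sc_{i,\infty}&\text{for even } i,\\ Tc_{i,\infty}&\text{for odd } i.\end{cases}
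\end{equation}
Summing the errors gives, for even $j$ and $x\in\CF_j$,
\[
TSc_{j,\infty}x=_{2^{2-j}}Tc_{j+1,\infty}d_jx=_{2^{1-j}}c_{j+2,\infty}d_{j+1}d_jx=_{2^{-j}}c_{j,\infty}x.
\]
The sets $c_{j,\infty}\CF_j$ with $j$ even increase and have dense union, so $TS=\id$.
Odd indices give $ST=\id$ in the same way.

\emph{Step 2: $S$ comes from a cocycle conjugacy.}
Write $c_{2k+1,\infty}d_{2k}=L(\sigma_k,u^k)$ for a cocycle morphism $(\sigma_k,u^k): A_k\to B$.
Then \eqref{eq:ST} reads
\[
S\phi_{n,\infty}(x)=\lim_k\sigma_k(\phi_{n,k}(x))\,u^k,\qquad x\in L(A_n).
\]
Evaluation at $1\in G$ yields a $*$-homomorphism $\Theta: A\to B$ with $\Theta\circ\phi_{n,\infty}=\lim_k\sigma_k\circ\phi_{n,k}$.
The relations $\Theta(x(1))=(Sx)(1)$ and $\Theta(x)u^k\to Sx$ hold on each $\phi_{n,\infty}(L(A_n))$, hence on all of $L(A)$.
So \eqref{eq:key} holds for $\Theta$.
As in the lines following \eqref{eq:key}, $\Theta$ is an isomorphism, $u^k$ converges strictly to a strictly continuous map $U$, and $Sx=\Theta(x)U$.

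Now let $k\to\infty$ in the identities \eqref{eq:tested} for the cocycle morphisms $(\sigma_k\circ\phi_{n,k},u^k): A_n\to B$.
This gives the same identities for $(\Theta,U)$ and $a\in\phi_{n,\infty}(A_n)$, hence for all $a\in A$.
Therefore $\bTh=(\Theta,U)$ is a cocycle conjugacy with $L(\bTh)=S$ and $L(\bTh^{-1})=T$.

\emph{Step 3: the relations \eqref{eq:supplement}.}
We have
\[
d_jc_{i,j}\sim e_je_{j-1}\cdots e_i\sim c_{i+1,j+1}e_i.
\]
As the classes of $\sim$ are closed, the limit in \eqref{eq:ST} is equivalent to $c_{i+1,\infty}e_i$, which is \eqref{eq:supplement}.
If the connecting maps are non-degenerate, then so are the left-hand sides of \eqref{eq:supplement}, and Lemma \ref{lem:compare} applies.
\end{proof}

The last clause of \cite[Theorem 3.6]{Szabo} asserts \eqref{eq:supplement} with $\subue$ for arbitrary connecting maps, provided that the hypotheses hold with $\subue$ in both directions.
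The following example shows that this needs an additional assumption such as non-degeneracy.

\begin{example}\label{ex:degenerate}
Let $G=\mathbb Z/2$ act trivially on $A_n=B_n=\mathcal K(\ell^2)$.
Put $\bchi=(\id,\chi)$, where $\chi$ is the sign character, and $\mathbf s=(\ad(V),1)$, where $V$ is a non-unitary isometry.
Since $V$ is a strong limit of unitaries, $\mathbf s\subue\id$ and $\id\subue\mathbf s$.
Take
\[
\bph_1=\bth_1=\bka_1=\bchi,\qquad\bph_n=\mathbf s\quad(n\geq2),
\]
and let all other arrows be identities.
The hypotheses of Theorem \ref{thm:limits} then hold with $\subue$ in both directions, and $\bps_{n,\infty}=\id$.

Suppose that a cocycle conjugacy $\bTh$ satisfies $\bTh\circ\bph_{n,\infty}\subue\bth_n$ for $n=1,2$.
Unitary conjugation does not change scalar cocycles.
Hence $\bTh\circ\bph_{2,\infty}$ has the form $(\rho,1)$, and $\bTh\circ\bph_{1,\infty}=(\rho,\rho^+(\chi))$ has cocycle $\chi$.
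This forces $\rho^+(-1)=-1$, so $\rho$ is non-degenerate.
However, the range of $\rho=\Theta\circ\phi_{3,\infty}\circ\ad(V)$ is annihilated by $\Theta(\phi_{3,\infty}(q))\neq0$ for any rank-one projection $q\leq1-VV^*$, a contradiction.
\end{example}

\begin{rem}
The version of Theorem \ref{thm:limits} for proper cocycle morphisms is deduced in \cite[Corollary 3.8]{Szabo} by adjoining units.
All maps are then unital, so that deduction applies unchanged to Theorem \ref{thm:limits} and is not affected by Example \ref{ex:degenerate}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AW}
E.~Akin, B.~Weiss: Invertibility, often (2026). arXiv:2603.26376.

\bibitem{BKS}
R.~M. Burton, M.~S. Keane, J.~Serafin: Residuality of dynamical morphisms.
Colloq. Math. 84/85 (2000), pp. 307--317.

\bibitem{CHJ}
Q.~Chen, R.~Hern\'andez Palomares, C.~Jones: $K$-theoretic classification of inductive limit actions of fusion categories on AF-algebras.
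Comm. Math. Phys. 405 (2024).

\bibitem{Elliott}
G.~A. Elliott: Towards a theory of classification.
Adv. Math. 223 (2010), pp. 30--48.

\bibitem{GabeSzabo}
J.~Gabe, G.~Szab\'o: The dynamical Kirchberg--Phillips theorem.
Acta Math. 232 (2024), pp. 1--77.

\bibitem{GN}
S.~Gir\'on Pacheco, R.~Neagu: An Elliott intertwining approach to classifying actions of \cstar-tensor categories (2023). arXiv:2310.18125.

\bibitem{GPS}
S.~Gir\'on Pacheco, G.~Szab\'o: Classification of anomalous actions of finite groups with the Rokhlin property (2026). arXiv:2608.09517.

\bibitem{Rordam}
M.~R{\o}rdam: Classification of Nuclear, Simple \cstar-Algebras.
Encyclopaedia of Mathematical Sciences 126, Springer (2002).

\bibitem{Shlyakhtenko}
D.~Shlyakhtenko: On the isomorphism of semicircular algebras: free complementation in free group factors (2026). arXiv:2610.19590.

\bibitem{Szabo}
G.~Szab\'o: On a categorical framework for classifying \cstar-dynamics up to cocycle conjugacy.
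J. Funct. Anal. 280 (2021), 108927.
Statements and numbering are quoted from arXiv:1907.02388.

\end{thebibliography}

\end{document}
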